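# Invertible Matrices with No Triangular Factorization in Any Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an integer matrix, with at most 21 non-zero entries in each row and column, which is invertible on $\ell_1$ and has no $LU$-factorization after any permutation of its rows and columns. The same matrix works on every Banach space with a symmetric basis, even if a third permutation is allowed between the factors. The proof also shows that no choice of square finite sections is stable, and it gives the sharp order of the number of extra rows needed for stability.

## 1. Introduction

An infinite matrix $A$, acting on a sequence space $E$, has an **$LU$-factorization** if $A=LU$, where $L$ is lower triangular, $U$ is upper triangular, and both are bounded and invertible on $E$. A sequence of finite submatrices of $A$ is **stable** if its members are uniformly bounded below. Barkar and Gohberg [2] showed that an $LU$-factorization forces the leading square submatrices to be stable. Factorizations exist for invertible totally positive matrices [5] and for invertible diagonally dominant operators on $\ell_1$ [13]. Andrews, Smith and Ward [1] characterized the operators on $\ell_1$ which have one in the given order.

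Every finite invertible matrix can be factored once its rows are permuted. The **pivoting problem** asks whether this remains true for invertible operators on $\ell_1$. We attribute the question to [1] from memory, and we know of no earlier solution. For doubly infinite band matrices, Strang [14] obtains $A=LPU$ with a permutation $P$ in the middle. In the same one-dimensional setting, Lindner [10] shows that an index can make all principal sections unstable. That index is removed by shifting the rows, so it is no obstruction to pivoting.

In this paper we answer the pivoting problem in the negative, using an index which survives every choice of rows and columns. Our matrix is the Wilson–Dirac operator of lattice physics, and its index is known [12]. It is also known that such indices force spectrum at boundaries; see [12] for half-spaces and [9, 11] for curved boundaries. A related homotopy obstruction to factorization, for translation-invariant orders, appears in [6]. What is new here is a singular value estimate for arbitrary, unrelated, finite sets of rows and columns (Theorem 3.2). From it we derive the failure of factorization in every order and on every space with a symmetric basis (Theorem 4.3).

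## 2. Band Matrices and Winding Numbers

Throughout, $d\ge3$ is odd and $X=\mathbb Z^d\times\{1,\dots,N\}$. The first component of $\lambda\in X$ is called its **site** and is denoted by $\bar\lambda$. We write
$$
|\lambda-\mu|=|\bar\lambda-\bar\mu|,\qquad X_R=\{\lambda\in X:|\bar\lambda|\le R\}.
$$
Norms without a subscript are Hilbert space norms. A function on $\mathbb R^d$ acts on $\ell_2(X)$ by multiplication by its values at the sites.

A **symbol** is a trigonometric polynomial
$$
a(\theta)=\sum_{|h|\le w}a_he^{ih\cdot\theta},\qquad \theta\in\mathbb T^d,
$$
whose values are invertible $N\times N$ matrices. We take $w\ge1$. The **band matrix** of $a$ is the $X\times X$ matrix $A$ given by
$$
(Au)(x)=\sum_h a_hu(x+h),\qquad u:\mathbb Z^d\to\mathbb C^N .
$$
For $I,J\subset X$, the submatrix with rows $I$ and columns $J$ is denoted by $A_{I,J}$. The (unnormalized) **winding number** of $a$ is the homotopy invariant
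$$
W(a)=\int_{\mathbb T^d}\operatorname{tr}\big((a^{-1}da)^d\big).
$$

We begin with the standard example (compare [12]), and include the computation.

**Proposition 2.1.** *Let $\gamma_1,\dots,\gamma_d$ be anticommuting Hermitian $N\times N$ matrices with $\gamma_k^2=1$ and $\operatorname{tr}(\gamma_1\cdots\gamma_d)\ne0$. Then*
$$
a(\theta)=d-1-\sum_{k=1}^d\cos\theta_k+i\sum_{k=1}^d\gamma_k\sin\theta_k \tag{2.1}
$$
*is a symbol, and $W(a)\neq0$.*

*Proof.* Put $b_k=1-\cos\theta_k$, and define $g:\mathbb T^d\to\mathbb R^{d+1}$ by $g_0=\sum b_k-1$ and $g_k=\sin\theta_k$. Then $a=\Phi\circ g$, where $\Phi(y)=y_0+i\sum y_k\gamma_k$. Since
$$
a^*a=|g|^2=1+\sum_{k\ne l}b_kb_l\ge1,
$$
$a$ is a symbol. It is homotopic to $\Phi\circ(g/|g|)$, so
$$
W(a)=\deg(g/|g|)\int_{S^d}\omega,\qquad \omega=\operatorname{tr}\big((\Phi^{-1}d\Phi)^d\big).
$$
The only preimage of $(-1,0,\dots,0)$ under $g/|g|$ is $\theta=0$, and it is a regular point. Hence the degree is $\pm1$.

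A rotation in the $(y_0,y_k)$-plane replaces $\Phi$ by $e^{i\phi\gamma_k}\Phi e^{i\phi\gamma_k}$ for a constant $\phi$, and so preserves $\omega$. These rotations generate $SO(d+1)$. Thus $\omega$ is a constant multiple of the volume form. At $(1,0,\dots,0)$ it equals
$$
i^d\,d!\,\operatorname{tr}(\gamma_1\cdots\gamma_d)\,dy_1\wedge\dots\wedge dy_d\ne0. \qquad\square
$$

The band matrix of (2.1) is given by
$$
2(Au)(x)=2(d-1)u(x)-\sum_{k=1}^d\big[(1-\gamma_k)u(x+e_k)+(1+\gamma_k)u(x-e_k)\big]. \tag{2.2}
$$
For $d=3$ and $N=2$ we may use the Pauli matrices. To get real entries we pass to $d=5$.

**Corollary 2.2.** *For $d=5$ and $N=8$ there is a symbol with non-zero winding number whose band matrix has integer entries, at most 21 of them non-zero in each row and column.*

*Proof.* Let
$$
p=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
q=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
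$$
and let $\gamma_1,\dots,\gamma_5$ be
$$
\varepsilon\otimes\varepsilon\otimes p,\quad
\varepsilon\otimes\varepsilon\otimes q,\quad
\varepsilon\otimes1\otimes\varepsilon,\quad
p\otimes1\otimes1,\quad
q\otimes1\otimes1.
$$
These are symmetric signed permutation matrices. They anticommute, and their product is the identity. The matrix $2A$ in (2.2) has the required properties. $\square$

We next state the one substantial theorem which we quote. Fix anticommuting Hermitian matrices $\sigma_1,\dots,\sigma_d$ of size $2r=2^{(d-1)/2}$, with $\sigma_k^2=1$. For $0\ne y\in\mathbb R^d$ let
$$
\pi(y)=\frac12\Big(1+\sum_k\frac{y_k}{|y|}\sigma_k\Big),
$$
and put $\pi(0)=\pi(e_1)$. Each $\pi(y)$ is an orthogonal projection of rank $r$, and
$$
\|\pi(y)-\pi(z)\|\le\frac{|y-z|}{|y|},\qquad y\ne0,\ z\in\mathbb R^d. \tag{2.3}
$$
Let $\Pi_0$ be multiplication by $\pi(\bar\lambda)$ on $\ell_2(X)\otimes\mathbb C^{2r}$. After a Fourier transform, $\Pi_0$ is the positive spectral projection of the Dirac operator on $\mathbb T^d$, up to finite rank. The index theorem for Toeplitz operators therefore takes the following form.

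**Theorem 2.3** (see [4] and [12, Chapter 6]). *For every symbol $a$, the operator $T=\Pi_0(A\otimes1)\Pi_0$ is Fredholm on the range of $\Pi_0$. Its index is $c\,W(a)$, where $c\ne0$ does not depend on $a$.*

Replacing every $\sigma_k$ by $-\sigma_k$ replaces $\Pi_0$ by $1-\Pi_0$, up to finite rank. This reverses the sign of the index, because $A\otimes1$ is invertible and, by (2.3), commutes with $\Pi_0$ modulo compact operators. So when $W(a)\ne0$ we may assume that
$$
\operatorname{ind}T<0. \tag{2.4}
$$

## 3. Singular Values of Truncations

Let $I,J\subset X$. An $I\times J$ matrix $B$ is **$(M,\alpha)$-localized**, where $M,\alpha>0$, if
$$
|B(\lambda,\mu)|\le Me^{-\alpha|\lambda-\mu|},\qquad\lambda\in I,\ \mu\in J.
$$
It is an **$R$-truncation** of $A$ if $I$ and $J$ are finite, both contain $X_R$, and $B$ agrees with $A$ on $X_R\times X_R$. Nothing else is assumed about the shapes of $I$ and $J$. When $|I|\ge|J|$, we list the singular values in increasing order, $s_1(B)\le\dots\le s_{|J|}(B)$.

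All our error estimates come from the following lemma.

**Lemma 3.1.** *There is a constant $C=C(d,N,M,\alpha)$ such that every $(M,\alpha)$-localized matrix $B$ satisfies:*

*(1) $\|B\|\le C$.*

*(2) If $Z$ has scalar or matrix entries and $\|Z(\lambda,\mu)\|\le\kappa|\lambda-\mu|\,|B(\lambda,\mu)|$ for all $\lambda,\mu$, then $\|Z\|\le C\kappa$.*

*(3) If $\chi$ is a $\kappa$-Lipschitz function on $\mathbb R^d$, then $\|B\chi-\chi B\|\le C\kappa$.*

*Proof.* The sums $\sum_{\mu\in X}(1+|\lambda-\mu|)e^{-\alpha|\lambda-\mu|}$ are finite and independent of $\lambda$. So (1) and (2) follow from Schur's test, and (3) is a case of (2). $\square$

We can now prove the main estimate. The idea of producing small eigenvalues by twisting with a slowly varying bundle of large index is due to Vafa and Witten [15]. Here the bundle has the same rank at every site, so the sets $I$ and $J$ enter the dimension count only through their cardinalities.

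**Theorem 3.2.** *Let $A$ be the band matrix of a symbol $a$ with $W(a)\ne0$, and let $M,\alpha>0$. There is a constant $C=C(a,M,\alpha)$ such that, for every $R\geq 1$ and every $(M,\alpha)$-localized $R$-truncation $B$ of $A$ with $|I|\ge|J|$,*
$$
s_j(B)\le\frac{C}{R}\,\big(|I|-|J|+j\big)^{1/(d-1)},\qquad 1\le j\le|J|. \tag{3.1}
$$

*Proof.* The letter $C$ denotes constants depending only on $a,M,\alpha$. We write $A$ and $B$ also for their tensor products with the identity of $\mathbb C^{2r}$. The proof has five steps.

**Step I.** *The local model.*

By (2.4), $\dim\ker T<\dim\ker T^*$. Adding to $T$ an injection of $\ker T$ into $\ker T^*$ gives an operator which is bounded below. The added operator has finite rank, so it is the norm limit of its compressions to the sites $|x|\le\rho$ as $\rho\to\infty$.

Hence there are $\rho,\delta>0$ and an operator $F$ on the range of $\Pi_0$, involving only the sites $|x|\le\rho$, such that $T_0=T+F$ satisfies
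$$
\|T_0u\|\ge\delta\|u\|. \tag{3.2}
$$
The index of $T_0$ is still negative, so there is a unit vector $\psi$ with $T_0^*\psi=0$. Fix an integer $t_0\ge\max(4\rho,2w)$ such that the restriction of $\psi$ to the sites $|x|\le t_0/4$ has norm at least $1/2$. All these choices depend only on $a$.

**Step II.** *Choosing the scale.*

Put
$$
\nu=|I|-|J|,\qquad m=2r(\nu+j),\qquad n=\lceil m^{1/(d-1)}\rceil,\qquad t=\Big\lfloor\frac{R}{12dn}\Big\rfloor .
$$
If $t<t_0$, then $R\le C(\nu+j)^{1/(d-1)}$, and (3.1) follows from $\|B\|\le C$. So we assume $t\ge t_0$, and it suffices to prove
$$
s_j(B)\le C/t. \tag{3.3}
$$

Choose distinct points $c_1,\dots,c_m$ in $6t\{0,\dots,n-1\}^{d-1}\times\{0\}$. The closed balls of radius $t$ about these points are disjoint and lie in $\{|x|\le R/2\}$.

Replace by zero each entry of $B$ with one index in $X_{R/2}$ and the other outside $X_R$. By Lemma 3.1(2), this changes $B$, and so each singular value, by at most $C/R$. Since $R/2\ge w$, we may now assume that $B$ agrees with $A$ in every row and every column indexed by $X_{R/2}$.

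**Step III.** *Placing a copy of the model at each $c_k$.*

Write $x=(x',x_d)\in\mathbb R^{d-1}\times\mathbb R$. Let $\eta:\mathbb R\to[0,1]$ be a Lipschitz function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $\tau(s)=\max(-1,\min(s,1))$, and define
$$
v(x)=\Big(\eta(|x'|-1)\,x',\ \ \eta(|x'|)\big(1+\tau(x_d)\big)-1\Big).
$$
This map is Lipschitz and has the following properties:

(i) if $|x'|\le1$, then $v(x)=(x',\tau(x_d))$;

(ii) if $1\le|x'|\le2$, then the first component of $v(x)$ is $x'$;

(iii) if $|x'|\ge2$, then the last component is $-1$, and if $|x'|\ge3$, then $v(x)=(0,-1)$.

In particular, $v(x)=x$ for $|x|\le1$, and $|v(x)|\ge\min(|x|,1)$ everywhere.

The cylinders $|x'-c_k'|<3t$ are disjoint. Put $V(x)=v((x-c_k)/t)$ on the $k$-th cylinder, and $V(x)=(0,-1)$ off the cylinders. Then $V$ is $C/t$-Lipschitz. By (2.3),
$$
\|\pi(V(x))-\pi(V(y))\|\le\frac Ct|x-y|\qquad\text{whenever }\min_k|x-c_k|\ge t/4. \tag{3.4}
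$$

Let $\Pi$ be multiplication by $\pi(V(\bar\lambda))$. On the ball $|x-c_k|\le t$ it agrees with the translate of $\Pi_0$ by $c_k$. Let $H_I$ and $H_J$ be the ranges of $\Pi$ in $\ell_2(I)\otimes\mathbb C^{2r}$ and $\ell_2(J)\otimes\mathbb C^{2r}$. Then
$$
\dim H_I-\dim H_J=r\nu. \tag{3.5}
$$
Let $F_k$ be the translate of $F$ by $c_k$, and put
$$
S=\Pi B\Pi+\sum_{k=1}^mF_k:\ H_J\to H_I .
$$
On vectors supported in $|x-c_k|\le t/2$, the operators $S$ and $S^*$ coincide with the translates of $T_0$ and $T_0^*$. The images of such vectors are supported in $|x-c_k|\le t$.

Choose a $4/t$-Lipschitz function $\chi_0:\mathbb R^d\to[0,1]$ which is $1$ for $|x|\le t/4$ and $0$ for $|x|\ge t/2$. Put $\chi(x)=\sum_k\chi_0(x-c_k)$. Since $\rho\le t/4$, $F$ commutes with $\chi_0$, and each $F_k$ commutes with $\chi$. Lemma 3.1(3) gives
$$
\|T_0\chi_0-\chi_0T_0\|\le C/t,\qquad\|S\chi-\chi S\|\le C/t. \tag{3.6}
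$$

**Step IV.** *There is a subspace $H\subset H_J$, with $\dim H\ge2rj$, on which $\|Su\|\le Ct^{-1}\|u\|$.*

Let $\psi_k\in H_I$ be the translate of $\chi_0\psi$ by $c_k$. Then $\|\psi_k\|\ge1/2$. By (3.6) and $T_0^*\psi=0$, we have $\|S^*\psi_k\|\le C/t$. The $\psi_k$ are disjointly supported, and so are the $S^*\psi_k$. Therefore $SS^*$ has at least $m$ eigenvalues in $[0,(C/t)^2]$.

The operators $S^*S$ and $SS^*$ have the same non-zero eigenvalues, with multiplicity. By (3.5), $S^*S$ has at least $m-r\nu\ge2rj$ eigenvalues in the same interval. Let $H$ be the span of the corresponding eigenvectors.

**Step V.** *On $H$ we have $\|Bu\|\le Ct^{-1}\|u\|$.*

Let $u\in H$ be a unit vector. Applying (3.2) in each of the disjoint balls, and then (3.6), we get
$$
\delta\|\chi u\|\le\|S\chi u\|\le\|\chi Su\|+C/t\le C/t.
$$
Hence $\|B\chi u\|\le C/t$, and the vector $u'=(1-\chi)u$ satisfies $\|Su'\|\le C/t$.

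The vector $u'$ vanishes within distance $t/4$ of every $c_k$. So $F_ku'=0$ for all $k$, and
$$
\|\Pi Bu'\|=\|Su'\|\le C/t.
$$
Also $\Pi u'=u'$, so (3.4) and Lemma 3.1(2) give
$$
\|(1-\Pi)Bu'\|=\|(B\Pi-\Pi B)u'\|\le C/t.
$$
Adding the three estimates completes Step V.

Thus $B\otimes1$ has at least $2rj$ singular values not exceeding $C/t$. Its singular values are those of $B$, each repeated $2r$ times. This proves (3.3) and the theorem. $\square$

In particular, a square submatrix of $A$ whose rows and columns contain $X_R$ is either singular or has an inverse of norm at least $R/C$. Adding a few rows, or a correction of small rank, does not remove this instability.

**Corollary 3.3.** *Let $W(a)\ne0$ and $\epsilon>0$. There is a $c>0$ such that the following holds for all large $R$. If $I,J\supset X_R$ are finite, $Z$ is any $I\times J$ matrix, and $\|(A_{I,J}+Z)u\|\ge\epsilon\|u\|$ for all $u$, then*
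$$
|I|-|J|+\operatorname{rank}Z\ge cR^{d-1}.
$$
*For $\epsilon\le\|A^{-1}\|^{-1}$, the order $R^{d-1}$ is best possible.*

*Proof.* The hypothesis forces $|I|\ge|J|$. If $\operatorname{rank}Z=|J|$, the inequality is clear. Otherwise, restricting to $\ker Z$ gives $\epsilon\le s_{1+\operatorname{rank}Z}(A_{I,J})$, and we apply (3.1).

For sharpness, take $J=X_R$, $I=X_{R+w}$ and $Z=0$. Then $A_{I,J}u=Au$, and $|I|-|J|=O(R^{d-1})$. $\square$

## 4. The Pivoting Problem

Given two enumerations $(\lambda_m)_{m=1}^\infty$ and $(\mu_n)_{n=1}^\infty$ of $X$, put
$$
I_m=\{\lambda_1,\dots,\lambda_m\},\qquad J_n=\{\mu_1,\dots,\mu_n\}.
$$
We call the matrices $A_{m,n}=A_{I_m,J_n}$ the **corners** of $A$. A factorization with a permutation between the factors allows singular corners, but it keeps their non-zero singular values away from zero. We first show that even this is impossible.

The square of the least non-zero singular value is the lower frame bound of the rows, as a frame for their span. A common lower frame bound forces the component of each vector orthogonal to its predecessors to be either zero or large. This principle is used for Riesz frames by Casazza [7, Proposition 2.3 and Theorem 2.4], and it gives (4.1) below.

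**Theorem 4.1.** *Let $W(a)\ne0$. For any two enumerations of $X$, the non-zero singular values of the corners of $A$ have infimum zero.*

*Proof.* Suppose they are all at least $\epsilon$, where $0<\epsilon<\min(1,\|A\|)$. Given $R\geq 1$, choose $n$ with $X_R\subset I_n\cap J_n$. We will enlarge $A_{n,n}$ to a truncation which contradicts Theorem 3.2.

**Step I.** *The projections onto the kernels are localized.*

Let $K_m$ be the orthogonal projection of $\ell_2(J_n)$ onto $\ker A_{m,n}$. We use polynomial approximation, as in [8]. For every integer $k\ge0$,
$$
\Big\|K_m-\Big(1-\frac{A_{m,n}^*A_{m,n}}{\|A\|^2}\Big)^k\Big\|\le\Big(1-\frac{\epsilon^2}{\|A\|^2}\Big)^k.
$$
The $k$-th power on the left has zero entries at distances greater than $2wk$. So the $K_m$ are localized, with constants depending only on $a$ and $\epsilon$.

**Step II.** *The kernel and cokernel of $A_{n,n}$ have localized orthonormal bases.*

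Define $f_m\in\ell_2(J_n)$ by $(Au)(\lambda_m)=\langle u,f_m\rangle$ for $u\in\ell_2(J_n)$. Then $f_m$ is supported within distance $w$ of $\lambda_m$, and $\|f_m\|\le\|A\|$.

The spaces $\ker A_{m,n}=\{f_1,\dots,f_m\}^\perp$ decrease by at most one dimension at each step. They are eventually zero, since $A$ is injective and its columns are finitely supported. Let $\Delta$ be the set of $m>n$ at which the dimension drops. The vectors
$$
y_m=\frac{K_{m-1}f_m}{\|K_{m-1}f_m\|},\qquad m\in\Delta,
$$
form an orthonormal basis of $\ker A_{n,n}$. Each $y_m$ lies in $\ker A_{m-1,n}$ and is orthogonal to $\ker A_{m,n}$. Hence
$$
\epsilon\le\|A_{m,n}y_m\|=|\langle y_m,f_m\rangle|=\|K_{m-1}f_m\|. \tag{4.1}
$$
By Step I and (4.1), there are $M,\alpha>0$, depending only on $a$ and $\epsilon$, such that
$$
|y_m(\mu)|\le Me^{-\alpha|\mu-\lambda_m|}. \tag{4.2}
$$

Now apply the same argument to $A^*$. After adjusting $M$ and $\alpha$, we obtain an orthonormal basis $(z_m)_{m\in\Gamma}$ of $\ker A_{n,n}^*$, with $\Gamma\subset\{n+1,n+2,\dots\}$ and
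$$
|z_m(\lambda)|\le Me^{-\alpha|\lambda-\mu_m|}. \tag{4.3}
$$
Since $A_{n,n}$ is square, $|\Gamma|=|\Delta|$.

**Step III.** *Bordering the corner.*

Let $Y$ and $Z$ be the matrices with columns $(y_m)_{m\in\Delta}$ and $(z_m)_{m\in\Gamma}$, and put
$$
B=\begin{pmatrix}A_{n,n}&Z\\Y^*&0\end{pmatrix}.
$$
Index the new rows by $(\lambda_m)_{m\in\Delta}$ and the new columns by $(\mu_m)_{m\in\Gamma}$. Then $B$ is a square $R$-truncation of $A$. By (4.2) and (4.3), it is localized with constants independent of $R$. Since $A_{n,n}^*Z=0$,
$$
B^*B=\begin{pmatrix}A_{n,n}^*A_{n,n}+K_n&0\\0&1\end{pmatrix}\ge\epsilon^2.
$$
Theorem 3.2 now gives $\epsilon\le C/R$ for every $R$, a contradiction. $\square$

We next pass from $\ell_2$ to other spaces. Let $E$ be a Banach space with a symmetric basis, indexed by $X$. Examples are $c_0$ and $\ell_p$ for $1\le p<\infty$. After renorming, the basis is normalized, and permutations and unimodular multipliers are isometries. If $E$ is real, we complexify it by giving $u$ the norm of $|u|$. This at most doubles the norms of real matrices.

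Matrix entries are then bounded by the operator norm $\|\cdot\|_E$, and partial permutation matrices have norm at most one. Since $a$ and $a^{-1}$ are smooth, $A$ and $A^{-1}$ are absolutely convergent linear combinations of partial permutation matrices. So $A$ is invertible on $E$.

The next lemma adapts the method of conjugating by characters (see Baskakov [3]) to generalized inverses.

**Lemma 4.2.** *For each symbol $a$ and each $K>0$ there is an $\epsilon>0$ with the following property. If $B$ is a finite submatrix of $A$, and $G$ satisfies*
$$
BGB=B,\qquad GBG=G,\qquad\|G\|_E\le K,
$$
*then every non-zero singular value of $B$ is at least $\epsilon$.*

*Proof.* The constants below depend only on $a$ and $K$. For $\xi\in\mathbb R^d$, let $D_\xi$ be multiplication by $e^{i\xi\cdot x}$, and put $B_\xi=D_\xi BD_\xi^{-1}$. This is a trigonometric polynomial in $\xi$, with frequencies $|h|\le w$ and coefficients of $E$-norm at most $C$. So there is a $\rho=\rho(a,K)>0$ such that $\|(B_\xi-B)G\|_E\le1/2$ for $|\xi|<\rho$. For these $\xi$, put
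$$
\Theta_\xi=1+(B_\xi-B)G,\qquad G_\xi=G\Theta_\xi^{-1}.
$$
The $\xi$-derivatives of $G_\xi$ of order at most $d+1$ have $E$-norm at most $C$.

From $GBG=G$ we get $\Theta_\xi BG=B_\xi G$, and hence
$$
B_\xi G_\xi=\Theta_\xi(BG)\Theta_\xi^{-1}.
$$
This is an idempotent whose rank is $\operatorname{rank}B=\operatorname{rank}B_\xi$. Its range lies in the range of $B_\xi$, so the two ranges are equal. Therefore $B_\xi G_\xi B_\xi=B_\xi$, that is,
$$
B\,(D_\xi^{-1}G_\xi D_\xi)\,B=B.
$$

Choose a smooth function $\beta$, compactly supported in $\{|\xi|<\rho\}$, with integral one. Put
$$
G'=\int\beta(\xi)\,D_\xi^{-1}G_\xi D_\xi\,d\xi .
$$
Then $BG'B=B$. Integrating by parts $d+1$ times gives
$$
|G'(\mu,\lambda)|=\Big|\int\beta(\xi)\,G_\xi(\mu,\lambda)\,e^{i\xi\cdot(\bar\lambda-\bar\mu)}\,d\xi\Big|\le\frac{C}{(1+|\lambda-\mu|)^{d+1}}.
$$
By Schur's test, $\|G'\|\le C$ on $\ell_2$. If $u\perp\ker B$, then $G'Bu-u\in\ker B$, and so
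$$
\|u\|\le\|G'Bu\|\le C\|Bu\|. \qquad\square
$$

We can now solve the pivoting problem. Identify $X$ with the natural numbers in any way.

**Theorem 4.3.** *Let $A$ be the integer matrix of Corollary 2.2, and let $E$ be a real or complex Banach space with a symmetric basis. Then $A$ is invertible on $E$, but there is no factorization*
$$
A=P_1LP_2UP_3
$$
*with $P_1,P_2,P_3$ permutation matrices, $L$ lower triangular, $U$ upper triangular, and $L,U$ bounded and invertible on $E$. For complex $E$, the same holds for the band matrix of every symbol with non-zero winding number.*

*Proof.* Invertibility was shown above. Suppose there is such a factorization. Then $LP_2U$ is the matrix $(A(\lambda_m,\mu_n))_{m,n}$ for two enumerations of $X$.

Let $L_m$ and $U_n$ be the leading square submatrices of $L$ and $U$. Since $L$ is lower triangular and onto, $L_m$ is invertible. Since $U$ is upper triangular and injective, $U_n$ is invertible. By triangularity, their inverses are the leading submatrices of $L^{-1}$ and $U^{-1}$. Triangularity also gives
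$$
A_{m,n}=L_mQU_n,
$$
where $Q$ is the leading $m\times n$ submatrix of $P_2$.

Since $Q$ is a partial permutation matrix, $QQ^*Q=Q$ and $Q^*QQ^*=Q^*$. Thus $G=U_n^{-1}Q^*L_m^{-1}$ satisfies the hypotheses of Lemma 4.2, with $B=A_{m,n}$ and
$$
K=\|U^{-1}\|_E\|L^{-1}\|_E.
$$
This constant does not depend on $m$ or $n$. So the non-zero singular values of all the corners are bounded away from zero, which contradicts Theorem 4.1. $\square$

A factorization constrains every corner, whereas the finite section method needs only one good sequence of square submatrices. Our matrices have no such sequence.

**Corollary 4.4.** *Let $A$ and $E$ be as in Theorem 4.3. Let $I_n,J_n$ be any finite sets with $|I_n|=|J_n|$, such that each index belongs to $I_n\cap J_n$ for all large $n$. Then*
$$
\|A_{I_n,J_n}^{-1}\|_E\to\infty,
$$
*where the norm is taken to be infinite for a singular matrix.*

*Proof.* If a subsequence of the inverses were bounded on $E$, Lemma 4.2 would bound $s_1(A_{I_n,J_n})$ away from zero along it. But these matrices are uniformly localized square $R_n$-truncations of $A$ with $R_n\to\infty$. By Theorem 3.2, $s_1(A_{I_n,J_n})\le C/R_n$, a contradiction. $\square$
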